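\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sL}{\mathscr L}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Large deviations under disconnection]{Large deviations for the occupation-time field of random interlacements and random walk conditioned on disconnection}
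\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random interlacements at level $u>0$ on $\Z^d$, $d\ge3$, and simple random walk, which plays the role of $u=0$. On the event that the blow-up of a compact set $A$ is disconnected from an enclosing box, or from infinity, we prove a full large deviation principle for the occupation-time profile. No regularity of $A$ is assumed. This gives the exact exponential rate of disconnection for every compact set and the optimal form of the entropic repulsion bound of Chiarini and Nitzschner, and it answers their question about the conditioned walk. We also show that the conditioned field, seen from a random site, converges to random interlacements at a level determined by the harmonic potential of $A$. The proof combines the isomorphism theorem with Talagrand's transport inequality and explores the vacant set along a random polygonal line. It uses no solidification estimates.
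\end{abstract}

\maketitle

\section{Introduction}

Random interlacements on $\Z^d$, $d\ge3$, and even a single random walk, can cut a body of diameter $N$ off from its surroundings, at a cost that is exponential in $N^{d-2}$. Chiarini and Nitzschner \cite{CN} showed that interlacements do this by raising their occupation times to a profile built from the harmonic potential of the body. Their result requires a positive level and a regular body, and it does not give the exact cost of any other profile. In this article we compute the cost of every profile, for every compact body and every level, and also for simple random walk.

\medskip
Here is the setting. For $u>0$, let $\bbP_u$ be the law of the field $L=(L_x)_{x\in\Z^d}$ of occupation times of continuous-time random interlacements at level $u$. Let $\bbP_0$ be the law of the total occupation times of continuous-time simple random walk started at the origin. In both cases $\cV=\{x:L_x=0\}$ is the vacant set. We write $u_*\in(0,\infty)$ for the percolation threshold of the vacant set of interlacements, and $a=\sqrt{u_*}$.

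Fix $M\in(0,\infty]$ and a non-empty compact set $A\subseteq(-M,M)^d$. A \emph{blow-up} of $A$ is a sequence of sets $A_N\subseteq\Z^d$ with
\begin{equation}\label{blowup}
\sup_N\sup_{x\in A}d(Nx,A_N)<\infty,\qquad \lim_N\sup_{y\in A_N}d(y/N,A)=0,
\end{equation}
where $d$ is the $\ell^\infty$-distance. The standard example, used in \cite{LS14,Li17}, is $\{y\in\Z^d:d(y,NA)\le1\}$. The sets $(NA)\cap\Z^d$ of \cite{CN} need not satisfy \eqref{blowup} and are treated in Corollary \ref{cor:CN}. The \emph{disconnection event} $\cD_N$ is the event that no path in $\cV$ joins $A_N$ to $\{x:|x|_\infty=\lfloor MN\rfloor\}$, or to infinity if $M=\infty$. The occupation-time profile is
\[
\sL_N=N^{-d}\sum_{x\in\Z^d}L_x\,\delta_{x/N},
\]
a random element of the space $\cM$ of non-negative Radon measures on $\R^d$ with the vague topology. With $h_A$ the harmonic potential of $A$ and $\capa(A)$ its Brownian capacity, we put, for $u\le u_*$,
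\[
\varphi_A=\sqrt u+(a-\sqrt u)\,h_A .
\]

Lower bounds on $\bbP_u[\cD_N]$ in terms of $\capa(A)$ were proved in \cite{LS14} for $u>0$ and in \cite{Li17,Li26} for the walk. Upper bounds for $M<\infty$ were proved in \cite{Szn17} for boxes, and in \cite{NS} for general $A$ in terms of the capacity of the interior $\mathring A$. The critical levels appearing in these bounds all equal $u_*$, by \cite{DGRST}. Hence, for $0\le u<u_*$,
\begin{equation}\label{rate}
\lim_N N^{2-d}\log\bbP_u[\cD_N]=-\tfrac1d(a-\sqrt u)^2\capa(A),
\end{equation}
provided that $M<\infty$ and $A$ is \emph{regular}, meaning $\capa(\mathring A)=\capa(A)$; see \cite[Corollary 2]{Li26}. For a flat disc, say, these upper bounds are trivial. Related asymptotics for Gaussian fields and smooth domains are in \cite{CMN}.

The profile on $\cD_N$ is the subject of \cite[Theorem 4.1]{CN}. Let $B_R=[-R,R]^d$, and let $d_{BL,R}(m,m')$ be the supremum of $\int_{B_R}\eta\,d(m-m')$ over $1$-Lipschitz functions $\eta$ with $|\eta|\le1$. For $0<u<u_*$, $M\le R<\infty$ and $A_N=(NA)\cap\Z^d$, that theorem gives
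\begin{equation}\label{CNbound}
\limsup_N N^{2-d}\log\bbP_u\big[d_{BL,R}(\sL_N,\varphi_{\mathring A}^2)\ge\Delta;\ \cD_N\big]\le-\tfrac1d(a-\sqrt u)^2\capa(\mathring A)-c_1 .
\end{equation}
(It is stated for a comparable distance, see \cite[Lemma 4.3]{CN}.) The constant $c_1>0$ obtained there is of order $\sqrt u$ as $u\to0$. The case of the walk is therefore left open, and \cite[Remark 4.7]{CN} asks whether its conditioned profile converges to $u_*h_A^2$.

\medskip
To state our results, let $\cE(f)=\frac12\int|\nabla f|^2$, let $D^1$ be the completion of $C_c^\infty(\R^d)$ for the norm $\cE^{1/2}$, and let $\cH_u=\{\varphi\ge0:\varphi-\sqrt u\in D^1\}$. Call a continuous $\varphi\in\cH_u$ a \emph{fence} if, for some finite $M'\le M$ with $A\subseteq(-M',M')^d$, every continuous path from $A$ to $\partial B_{M'}$ meets $\{\varphi\ge a\}$. Let $\cF_u(A)$ be the closure of the set of fences in $\cH_u$, and define
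\begin{equation}\label{I}
I(m)=\begin{cases}\frac1d\cE(\varphi),&\text{if }m=\varphi^2\,dx\text{ with }\varphi\in\cF_u(A),\\ \infty,&\text{otherwise.}\end{cases}
\end{equation}
Our main result, Theorem \ref{thm:main}, is that for every $u\ge0$, $M\le\infty$ and compact $A$,
\begin{equation}\label{LDPintro}
\text{$\bbP_u[\sL_N\in\cdot\,;\cD_N]$ obeys a large deviation principle with speed $N^{d-2}$ and rate $I$.}
\end{equation}
Without the event $\cD_N$, and for $u>0$, the corresponding statement is due to Li and Sznitman \cite{LS15}. For $0\le u\le u_*$ we deduce the following in Corollaries \ref{cor:push} and \ref{cor:CN}.
\begin{itemize}
\item The limit \eqref{rate} holds for every compact set, and also for disconnection from infinity.
\item Given $\cD_N$, the profile converges to $\varphi_A^2$. For $u=0$ this answers the question of \cite{CN}.
\item The optimal $c_1$ in \eqref{CNbound}, for regular $A$, is given by a variational problem. It is of order $\Delta\wedge\Delta^2$, uniformly in $u$.
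\item Given $\cD_N$, the field around a random site $\lfloor NY\rfloor$ converges to that of interlacements at level $\varphi_A(Y)^2$. A description of this kind for the Gaussian free field is in \cite[Section 5]{CNgff}.
\end{itemize}

The upper bound is the main point. Instead of summing over coarse-grained interfaces, as in \cite{NS,CN}, we study the conditioned law directly and use only that its relative entropy is $O(N^{d-2})$. The isomorphism theorem \cite{Szn12} and Talagrand's inequality \cite{Tal} represent the local level of such a law, on all scales at once, by one function of controlled Dirichlet energy. We then draw an independent polygonal line starting from $A$ and cover it by boxes that grow slowly along the line. If the limiting profile stays below $u_*$ on the line, a first moment bound produces a vacant path through these boxes. The behavior of Sobolev functions along almost every curve, an idea that goes back to Fuglede \cite{Fug}, thus takes the place of solidification.

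Several other ingredients come from earlier work. The decoupling of boxes by soft local times \cite{PT} follows \cite{Szn17}, as does the embedding of the walk into interlacements. The lower bound uses the tilted interlacements of \cite{LS14,SznBulk}. Its transfer to the walk is a variant of the comparison of excursions in \cite{Li26}.

\medskip
Section \ref{sec:notation} fixes notation and states the results that we quote. Section \ref{sec:entropy} studies occupation-time fields under an entropy bound. Section \ref{sec:main} contains the main theorem, its corollaries and their proofs. The Appendix establishes the properties of $\cF_u(A)$ that we need.

Positive constants $c,C$ may change from line to line. They depend on $d$ and on objects fixed in the argument at hand, but never on $N$ or on the radius $r$ of a box.

\section{Notation and useful results}\label{sec:notation}

We write $B(z,r)=\{x\in\Z^d:|x-z|_\infty\le r\}$. Under $P_x$, $(X_t)$ is simple random walk with unit jump rate, and $g$ is its Green function. For finite $K\subseteq\Z^d$, $H_K$ and $\widetilde H_K$ are the entrance and return times, $e_K$ is the equilibrium measure, $\capa_{\Z^d}(K)$ its mass and $\overline e_K$ its normalization. We set $\Delta f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x))$ and $\cE_{\Z^d}(f)=\frac1{2d}\sum(f(x)-f(y))^2$, the latter sum being over unoriented edges. A box of radius $r\ge1$ has capacity of order $r^{d-2}$, and its equilibrium measure is at least $c/r$ on its inner boundary. By Khasminskii's lemma,
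\begin{equation}\label{khas}
\sup_xE_x\Big[\exp\Big(cr^{-2}\int_0^\infty1_{B(0,r)}(X_t)\,dt\Big)\Big]\le2 .
\end{equation}

Let $\cC\subseteq\Z^d$ be finite, with mutual distances at least $Kr$. Put $D_z=B(z,3r)$, $U_z=B(z,Kr/3)$ and $D=\bigcup_{z\in\cC}D_z$. By \cite[Proposition 1.5]{Szn17} (arXiv numbering), if $K\ge K_0(\delta)$, $z\in\cC$ and $x\notin D\cup U_z$, then
\begin{equation}\label{entrance}
\begin{gathered}
\text{both }P_x[X_{H_D}\in\cdot\,|\,H_D<\infty,X_{H_D}\in D_z]\text{ and }\overline e_D(\cdot\,|\,D_z)\\
\text{lie between }(1-\delta)\overline e_{D_z}\text{ and }(1+\delta)\overline e_{D_z}.
\end{gathered}
\end{equation}

Let $\bbP$ govern interlacements at all levels, with occupation times $L_{x,s}$ and vacant sets $\cV^s$. The trajectories that meet a finite set $K$, observed from their entrance in $K$ and paired with their labels, form a Poisson process of intensity $P_{e_K}\otimes ds$. By a \emph{free field} we mean a centered Gaussian field with covariance $g/2$. If $\xi$ is a free field independent of $L_{\cdot,v}$, then by \cite[Theorem 0.1]{Szn12}
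\begin{equation}\label{iso}
(L_{x,v}+\xi_x^2)_{x\in\Z^d}\ \overset{\text{law}}=\ \big((\sqrt v+\xi_x)^2\big)_{x\in\Z^d}.
\end{equation}

For $W,W'\subseteq\Z^d$ we consider three properties:
\begin{itemize}
\item[] $\mathsf C_{z,r}(W)$: a path in $W$ joins $z$ to the inner boundary of $B(z,r)$;
\item[] $\mathsf E_{z,r}(W)$: the set $W\cap B(z,r)$ has a connected subset of diameter at least $r/5$;
\item[] $\mathsf U_{z,r}(W',W)$: any two connected subsets of $W'\cap B(z,r+2)$ of diameter at least $(r+2)/10$ are joined by a path in $W\cap B(z,2r+4)$.
\end{itemize}
All three are increasing in $W$, and the last is decreasing in $W'$. Our percolation input is \cite[Theorem 1.2]{DGRST}:
\begin{align}
\bbP[\mathsf C_{z,r}(\cV^s)]&\le Ce^{-r^c}&&\text{for }s>u_*,\label{sub}\\
\bbP[\mathsf E_{z,r}(\cV^{s'})\text{ or }\mathsf U_{z,r}(\cV^{s'},\cV^s)\text{ fails}]&\le Ce^{-r^c}&&\text{for }0<s<s'<u_*,\label{super}
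\end{align}
where $C$ depends on the levels.

We write $H(Q|P)$ for relative entropy. It does not increase under measurable maps, it equals $-\log P[G]$ when $Q=P[\cdot\,|G]$, and
\begin{equation}\label{entropy}
E_Q[X]\le H(Q|P)+\log E_P[e^X].
\end{equation}
Let $\Lambda\subseteq\Z^d$ be finite and $g_\Lambda=(g(x,y))_{x,y\in\Lambda}$. Suppose that the law of $\zeta\in\R^\Lambda$ has relative entropy at most $H$ with respect to that of a free field on $\Lambda$. Talagrand's inequality \cite[Theorem 1.1]{Tal}, after a linear change of variables, couples $\zeta$ with a free field $\xi$ so that
\begin{equation}\label{T2}
E\big[\langle\zeta-\xi,g_\Lambda^{-1}(\zeta-\xi)\rangle\big]\le H .
\end{equation}

Next we recall tilted interlacements, see \cite[Sections 1 and 2]{LS14} and \cite[Sections 1 and 4]{SznBulk}. Let $u>0$, let $f>0$ be equal to $1$ outside a finite set, and put $V=-\Delta f/f$. Then $\widetilde\bbP=e^{\langle L_{\cdot,u},V\rangle}\bbP$ is a probability measure. Let $\widetilde P_x$ govern the chain that jumps from $x$ to $y\sim x$ at rate $f(y)/(2df(x))$. Under $\widetilde\bbP$, the trajectories with label at most $u$, observed from their entrance in $K$, form a Poisson process of intensity $u\widetilde P_{\widetilde e_K}$, where
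\begin{equation}\label{tilted}
\widetilde e_K(x)=1_K(x)\,\widetilde P_x[\widetilde H_K=\infty]\,\frac1{2d}\sum_{y\sim x}f(x)f(y).
\end{equation}
The mean occupation time at $x$ is $uf(x)^2$.

Finally we turn to the continuum. Sobolev functions are taken in their quasi-continuous versions, and ``q.e.'' means outside a set of zero capacity. For $B$ compact, or bounded and open, $h_B\in D^1$ equals $1$ q.e.\ on $B$, satisfies $\cE(h_B)=\capa(B)$, and is $\cE$-orthogonal to the functions in $D^1$ that vanish q.e.\ on $B$; see \cite[Chapter 2]{FOT}. Given $\varphi\in\cH_u$, put $w=(a-\varphi)^+$. A \emph{separator} for $\varphi$ and $B$ is a function $s\in H^1_{\rm loc}(\R^d)$ such that
\begin{equation}\label{sep}
|s|=w,\qquad s\le0\text{ q.e.\ on }B,\qquad s^-\in D^1,\qquad s^-=0\text{ a.e.\ outside }B_M .
\end{equation}
We let $\cF_u(\mathring A)$ be the set of $\varphi\in\cH_u$ that have a separator for $\mathring A$. A fence is \emph{strict} if $\varphi-\sqrt u\in C_c^\infty$, if $\varphi>0$ in case $u>0$, and if $\varphi>a$ on a compact set that meets every path from $A$ to $\partial B_{M'}$. The next lemma is proved in the Appendix.

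\begin{lemma}\label{lem:fence}
\begin{enumerate}
\item A function $\varphi\in\cH_u$ belongs to $\cF_u(A)$ if and only if it has a separator for $A$. The strict fences are dense in $\cF_u(A)$.
\item The function $I$ has compact level sets.
\item Let $u\le u_*$ and $B\in\{A,\mathring A\}$. Then $\varphi_B\in\cF_u(B)$, and for all $\varphi\in\cF_u(B)$,
\begin{equation}\label{stability}
\cE(\varphi)\ge(a-\sqrt u)^2\capa(B)+\tfrac12\cE(\varphi-\varphi_B).
\end{equation}
\item If $\varphi\in\cF_u(A')$ for every compact $A'\subseteq\mathring A$, then $\varphi\in\cF_u(\mathring A)$. If $A$ is regular, then $\cF_u(\mathring A)=\cF_u(A)$.
\end{enumerate}
\end{lemma}

\section{Occupation-time fields under an entropy bound}\label{sec:entropy}

Disconnection plays no role in this section. We show that a field whose law has controlled entropy with respect to $\bbP_v$ behaves, in most boxes, like interlacements at a level $(\sqrt v+F)^2$, where $F$ has controlled energy.

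\begin{prop}\label{prop:shift}
Let $v>0$ and $H=H(Q|\bbP_v)<\infty$. One can construct on one probability space a field $L$ with law $Q$, two free fields $\xi,\xi'$ with $\xi'$ independent of $L$, and a random $F\in\ell^{2d/(d-2)}(\Z^d)$, such that
\begin{equation}\label{shift}
L+\xi'^2=(\sqrt v+F+\xi)^2,\qquad E[\cE_{\Z^d}(F)]\le H .
\end{equation}
\end{prop}

\begin{proof}
Let $\mathbb G$ be the law of a free field. By \eqref{iso} there is a kernel $\kappa$ such that, under $\bbP_v(dL)\mathbb G(d\xi')\kappa(L,\xi';d\zeta)$, the field $\zeta$ has law $\mathbb G$ and $L+\xi'^2=(\sqrt v+\zeta)^2$. Replace $\bbP_v$ by $Q$. The identity still holds almost surely, and the law of $\zeta$ now has entropy at most $H$ with respect to $\mathbb G$.

For finite $\Lambda$, take $\xi$ as in \eqref{T2} and extend it to a free field on $\Z^d$. Put $\rho=g_\Lambda^{-1}(\zeta-\xi)|_\Lambda$ and $F=\sum_{y\in\Lambda}g(\cdot,y)\rho_y$. Then $F=\zeta-\xi$ on $\Lambda$ and $\cE_{\Z^d}(F)=\langle\rho,g_\Lambda\rho\rangle$, so \eqref{shift} holds with the identity restricted to $\Lambda$. By the Sobolev inequality $\|F\|_{2d/(d-2)}^2\le C\cE_{\Z^d}(F)$, the laws of $(L,\xi,\xi',F)$ are tight in the product topology as $\Lambda\uparrow\Z^d$. By Fatou's lemma, any limit point is as required.
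\end{proof}

If $Z$ is a random site, independent of these fields, with $\max_zP[Z=z]\le p$, then each edge lies in $B(Z,r)$ with probability at most $Cr^dp$. The Cauchy--Schwarz inequality along a shortest path therefore gives
\begin{equation}\label{osc}
E\Big[\max_{x\in B(Z,r)}(F_x-F_Z)^2\Big]\le Cr^{d+1}pH .
\end{equation}

We shall consider levels $v_N>0$ and laws $Q_N$, possibly along a subsequence, such that for some $u\ge0$, $h<\infty$ and $m\in\cM$,
\begin{equation}\label{standing}
\begin{gathered}
v_N\to u,\qquad H_N:=H(Q_N|\bbP_{v_N})\le(h+o(1))N^{d-2},\\
\sL_N\to m\text{ in $Q_N$-probability.}
\end{gathered}
\end{equation}
We apply Proposition \ref{prop:shift} to $Q_N$ and let $f_N$ be the multilinear interpolation of $x/N\mapsto F_x$. By convexity $\cE(f_N)\le dN^{2-d}\cE_{\Z^d}(F)$, so that
\begin{equation}\label{fN}
f_N\in D^1,\qquad E[\cE(f_N)]\le dh+o(1).
\end{equation}

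\begin{prop}\label{prop:limit}
Assume \eqref{standing}.
\begin{enumerate}
\item One has $m=\varphi^2dx$ for some $\varphi\in\cH_u$ with $\frac1d\cE(\varphi)\le h$, and $|\sqrt{v_N}+f_N|\to\varphi$ in $L^2_{\rm loc}$, in probability.
\item Let $Y$ be an independent point of $\R^d$ with a bounded, compactly supported density, and let $Z_N=\lfloor NY\rfloor$. Then $(Y,L_{Z_N+\cdot},\cV-Z_N)$ converges in law, for the product topology, to $(Y,L_{\cdot,\varphi(Y)^2},\cV^{\varphi(Y)^2})$, where the interlacements are independent of $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{fN} and Rellich's theorem, $(f_N)$ is tight in $L^2_{\rm loc}$. For a field $\phi$ on $\Z^d$ write $\overline\phi(y)=\phi_{\lfloor Ny\rfloor}$. Then $E\|\overline F-f_N\|_2^2\le CN^{-2}$, and
\[
\overline L=(\sqrt{v_N}+\overline F)^2+2(\sqrt{v_N}+\overline F)\overline\xi+\overline\xi{}^2-\overline{\xi'}{}^2 .
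\]
The field $\overline\xi$ is bounded in $L^2_{\rm loc}$ in probability, and its integral against a fixed compactly supported $L^2$ function tends to $0$ in probability. This convergence is then uniform over compact families of test functions with a common bounded support. By tightness, the second term tends to $0$ against continuous compactly supported functions. So does $\overline\xi{}^2-\overline{\xi'}{}^2$, because $\mathrm{Cov}(\xi_x^2,\xi_y^2)=g(x,y)^2/2$.

Hence any subsequential limit in law $f$ of $f_N$ satisfies $(\sqrt u+f)^2dx=m$ almost surely. Moreover $f\in D^1$ and $E[\cE(f)]\le dh$, by lower semicontinuity. The function $\varphi=|\sqrt u+f|$ is thus deterministic, lies in $\cH_u$, and has $\cE(\varphi)=\cE(f)$. This proves (1).

(2) By (1), $|\sqrt{v_N}+F_{Z_N}|-\varphi(Y)\to0$ in probability. By \eqref{osc} with $p=CN^{-d}$, also $F_{Z_N+x}-F_{Z_N}\to0$ for each $x$. Let $(Y,b,\xi,\xi',L)$ be a subsequential limit in law of $(Y,\sqrt{v_N}+F_{Z_N},\xi_{Z_N+\cdot},\xi'_{Z_N+\cdot},L_{Z_N+\cdot})$. Then $|b|=\varphi(Y)$ and $L+\xi'^2=(b+\xi)^2$. Both $\xi$ and $\xi'$ are free fields, and $\xi'$ is independent of $(Y,L)$.

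The laws of $Y$ and $Y+x/N$ are close in total variation, so the limit law is invariant under simultaneous shifts of the three fields. As $\xi$ is ergodic, it is independent of $(Y,b)$. Given $Y$, the field $L+\xi'^2$ therefore has the law of $(\varphi(Y)+\xi)^2$. Comparing with \eqref{iso} and dividing by the Laplace transform of $\xi'^2$ identifies the conditional law of $L$.

To include the vacant set, note that under $\bbP$, given the discrete skeletons, the occupation times are independent and each lies in $(0,\delta]$ with probability at most $\delta$. Apply \eqref{entropy} to $\sum_zp^{-1}P[Z_N+x=z]1\{0<L_z\le\delta\}$. This gives $P[0<L_{Z_N+x}\le\delta]\le pH_N+2\delta=2\delta+o(1)$, and the joint convergence follows.
\end{proof}

The following lemma brings the walk into this framework.

\begin{lemma}\label{lem:walk}
Let $v_N=N^{2-d}$ and $\bbP_0[G]>0$. There is a law $Q$ with
\[
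H(Q|\bbP_{v_N})\le-\log\bbP_0[G]+C\log N+C
\]
which is the law of $L+\widehat L$, where $L$ has law $\bbP_0[\cdot\,|G]$ and $\widehat L\ge0$ is independent of $L$. Both $E[\widehat L_x]$ and $P[\widehat L_x>0]$ are at most $v_N+Cg(0,x)$.
\end{lemma}

\begin{proof}
With probability at least $cN^{2-d}$, exactly one trajectory with label at most $v_N$ visits $0$. Given this, its part from the first visit to $0$ onwards is a simple random walk, independent of the rest. The rest consists of a reversed walk conditioned not to return to $0$, and of the trajectories that avoid $0$. Condition further on $G$ for the onward part, and let $\widehat L$ be the occupation time of the rest.
\end{proof}

We now turn to connectivity. Let $\ell_z(s)$ be the average of $L_{\cdot,s}$ over $B(z,r)$. For a Poisson process of walks, stopped or not, with intensity $tP_{e_{B(z,3r)}}$ and $t\le u_*+1$, the total time $S$ spent in $B(z,r)$ satisfies $\log E[e^{\lambda(S-E[S])}]\le Cr^{d+2}\lambda^2$ for $|\lambda|\le cr^{-2}$, by \eqref{khas}. Hence
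\begin{equation}\label{conc}
P\big[|S-E[S]|>\delta|B(z,r)|\big]\le2e^{-c(\delta)r}.
\end{equation}
In particular $\bbP[|\ell_z(s)-s|>\delta]\le2e^{-c(\delta)r}$ for $s\le u_*$.

\begin{lemma}\label{lem:soft}
For $\delta\in(0,1)$ there is an integer $K$ with the following property. Let $r\ge4$, and let $\cC$ be finite with mutual distances at least $Kr$. On an extension of $\bbP$ there are independent random objects $\eta^z$, $z\in\cC$, each of which determines an event $\mathcal R_z$ and a decreasing family $(\cW_z^t)_{t\in\R}$ of subsets of $D_z$. One has $P[\mathcal R_z^c]\le Ce^{-cr}$, and on $\mathcal R_z$,
\begin{equation}\label{sandwich}
\cW_z^{\ell_z(s)+\delta}\subseteq\cV^s\cap D_z\subseteq\cW_z^{\ell_z(s)-\delta}\qquad\text{for all $s$ with }\ell_z(s)\le u_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_1$ be small in terms of $\delta$, and let $K\ge K_0(\delta_1)$ be large. Order the trajectories that meet $D$ by their labels, and cut them into excursions from $D$ to the complement of $\bigcup_zU_z$. Let $\lambda_z$ be the law of the walk started from $\overline e_{D_z}$ and stopped on leaving $U_z$. Condition on the earlier excursions, on whether the next one opens a new trajectory, and on the box $D_z$ in which it starts. By \eqref{entrance}, the next excursion then has a density $q$ with respect to $\lambda_z$, with values in $[1-\delta_1,1+\delta_1]$.

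Let the $\eta^z$ be independent Poisson processes of intensity $\capa_{\Z^d}(D_z)\lambda_z\otimes dt$. We generate the excursions by soft local times. Each box carries a function on its space of excursions, initially zero. At each step we draw the two discrete choices above with extra randomness. We then add to the function of the selected box the smallest multiple of $q$ for which its graph reaches a new point of $\eta^z$. By \cite[Proposition 4.1]{PT}, this point has the required conditional law, and the points left above the graphs are again independent Poisson processes. The labels are added independently.

At every stage, the excursions drawn in the box $D_z$ are the points of $\eta^z$ on or below its graph. That graph lies between $(1-\delta_1)t$ and $(1+\delta_1)t$, where $t$ is the sum of the multiples used in this box. Let $\eta^z_t$ consist of the excursions of $\eta^z$ with height at most $t$. Then for each $s$ there is a $t$ such that the excursions from $D_z$ with label at most $s$ include $\eta^z_{(1-\delta_1)t}$ and are included in $\eta^z_{(1+\delta_1)t}$.

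Let $\cW_z^t$ be the set of sites of $D_z$ not visited by $\eta_t^z$, and let $m_z(t)$ be the average occupation time of $\eta_t^z$ over $B(z,r)$. The mean of $m_z(t)$ lies between $(1-CK^{2-d})t$ and $t$, by the strong Markov property at the exit from $U_z$. Put
\[
\mathcal R_z=\{|m_z(t)-t|\le\delta/2\text{ for all }t\in[0,u_*+1]\}.
\]
Then \eqref{conc} on a finite grid, together with monotonicity in $t$, gives $P[\mathcal R_z^c]\le Ce^{-cr}$. For $s$ and $t$ as above, $m_z((1-\delta_1)t)\le\ell_z(s)\le m_z((1+\delta_1)t)$. On $\mathcal R_z\cap\{\ell_z(s)\le u_*\}$ and for small $\delta_1$, this forces both $(1\pm\delta_1)t$ to lie within $\delta$ of $\ell_z(s)$. This is \eqref{sandwich}.
\end{proof}

Fix $\beta\in(0,u_*)$ and put $\eps=(u_*-\beta)/10$. In the setting of Proposition \ref{prop:shift}, let $L'$ be an independent field with law $\bbP_\eps$, and put $\cV'=\{x:L_x+L'_x=0\}\subseteq\cV$.

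\begin{prop}\label{prop:box}
There are $\theta,c,C,r_0>0$, depending only on $\beta$ and $d$, such that the following holds for all $v$, $Q$ and $r\ge r_0$. If $Z$ is an independent random site with $\max_zP[Z=z]\le p$, then
\begin{align}
P\big[(\sqrt v+F_Z)^2\le\beta;\ \mathsf E_{Z,r}(\cV')\text{ or }\mathsf U_{Z,r}(\cV',\cV)\text{ fails}\big]&\le Cr^{d+1}pH+Ce^{-r^c},\label{box1}\\
P\big[(\sqrt v+F_Z)^2\le\beta;\ \mathsf C_{Z,r}(\cV')\text{ fails}\big]&\le Cr^{d+1}pH+1-\theta.\label{box2}
\end{align}
\end{prop}

\begin{proof}
Let $\ell_z$ and $\ell'_z$ be the averages of $L$ and $L+L'$ over $B(z,r)$. Put $\alpha=\beta+3\eps$ and $T_z=\{\ell_z+\eps/2\le\ell_z'\le\alpha\}$. We first show that
\begin{equation}\label{level}
P\big[(\sqrt v+F_Z)^2\le\beta;\ T_Z^c\big]\le Cr^{d+1}pH+Ce^{-cr}.
\end{equation}
Let $\delta'>0$ be small. By \eqref{osc}, $|F_x-F_Z|\le\delta'$ on $B(Z,r)$ outside an event of probability $Cr^{d+1}pH$. Outside an event of probability $Ce^{-cr}$, the averages over $B(Z,r)$ of $\xi$, $\xi^2-g(0,0)/2$, $\xi'^2-g(0,0)/2$ and $L'-\eps$ are at most $\delta'$ in absolute value. This follows from \eqref{conc} and the standard tail bounds for linear and quadratic Gaussian forms, since $g_{B(z,r)}$ has operator norm at most $Cr^2$. Off these events, \eqref{shift} and $(\sqrt v+F_Z)^2\le\beta$ give $\ell_Z\le\beta+C\delta'$, and $T_Z$ holds.

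Let $G_z$ be the event that $T_z$ holds and $\mathsf E_{z,r}(\cV')$ or $\mathsf U_{z,r}(\cV',\cV)$ fails. Let $G_z'$ be the event that $T_z$ holds and $\mathsf C_{z,r}(\cV')$ fails. We bound these events first under $\bbP$, with $(L,L+L')$ replaced by $(L_{\cdot,v},L_{\cdot,v+\eps})$. Apply Lemma \ref{lem:soft} with $\delta=\min(\eps/16,1/2)$. On $\mathcal R_z\cap T_z$, choose $t\in\delta\mathbb N$ with $\ell_z+\delta\le t<\ell_z+2\delta$. Then $t\le\alpha$, and \eqref{sandwich} gives
\[
\cW_z^t\subseteq\cV,\qquad \cW_z^{\alpha+\delta}\subseteq\cV'\cap D_z\subseteq\cW_z^{t+5\delta}.
\]
So $G_z$ implies that $\mathcal R_z$ fails, or $\mathsf E_{z,r}(\cW_z^{\alpha+\delta})$ fails, or $\mathsf U_{z,r}(\cW_z^{t+5\delta},\cW_z^t)$ fails for some $t\in\delta\mathbb N\cap[0,\alpha]$. Likewise $G_z'$ implies that $\mathcal R_z$ or $\mathsf C_{z,r}(\cW_z^{\alpha+\delta})$ fails. These larger events are determined by $\eta^z$, hence independent over $z\in\cC$.

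To bound their probabilities we use \eqref{sandwich} and \eqref{conc} at finitely many deterministic levels. Outside an event of probability $Ce^{-cr}$, within $D_z$ and for all $t$ as above,
\[
\cV^{\alpha+3\delta}\subseteq\cW_z^{\alpha+\delta},\qquad \cW_z^{t+5\delta}\subseteq\cV^{t+3\delta},\qquad \cV^{t+2\delta}\subseteq\cW_z^t .
\]
By \eqref{super}, the event containing $G_z$ has probability at most $q=Ce^{-r^c}$. The event containing $G_z'$ has probability at most $q'=1-3\theta+Ce^{-cr}$, where $3\theta>0$ is the probability that $0$ lies in an infinite component of $\cV^{\alpha+3\delta}$.

The law of $(L,L+L')$ has entropy $H$ with respect to that of $(L_{\cdot,v},L_{\cdot,v+\eps})$. Put $\lambda_z=\theta P[Z=z]/p\le\theta$, so that $e^{\lambda_z}-1\le(1+\theta)\lambda_z$. For any finite subset $\cC$ of a translate of $Kr\Z^d$, \eqref{entropy} and independence give
\[
\sum_{z\in\cC}\lambda_zP[G_z]\le H+(1+\theta)q\sum_{z\in\cC}\lambda_z .
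\]
Summing over the $(Kr)^d$ translates yields $P[G_Z]\le Cr^dpH+(1+\theta)q$. In the same way $P[G_Z']\le Cr^dpH+(1+\theta)q'$. Together with \eqref{level}, this proves both claims for large $r$.
\end{proof}

\section{Large deviations of the occupation-time field under disconnection}\label{sec:main}

We now state the main result. Recall the function $I$ from \eqref{I}; it has compact level sets by Lemma \ref{lem:fence}.

\begin{theorem}\label{thm:main}
Let $u\ge0$ and $M\in(0,\infty]$. Let $A\subseteq(-M,M)^d$ be non-empty and compact, with a blow-up $(A_N)$. For every Borel set $\Gamma\subseteq\cM$,
\begin{equation}\label{LDP}
\begin{split}
-\inf_{\mathring\Gamma}I&\le\liminf_NN^{2-d}\log\bbP_u[\sL_N\in\Gamma;\cD_N]\\
&\le\limsup_NN^{2-d}\log\bbP_u[\sL_N\in\Gamma;\cD_N]\le-\inf_{\overline\Gamma}I .
\end{split}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:push}
Assume in addition that $u\le u_*$.
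\begin{enumerate}
\item The limit \eqref{rate} holds.
\item For $R,\Delta>0$ let $J(\Delta)=\inf\{I(m)-I(\varphi_A^2):d_{BL,R}(m,\varphi_A^2)\ge\Delta\}$. All limit points of
\[
N^{2-d}\log\bbP_u\big[d_{BL,R}(\sL_N,\varphi_A^2)\ge\Delta\,\big|\,\cD_N\big]
\]
lie in $[-J(\Delta+),-J(\Delta)]$. One has $J(\Delta)\ge c(R)(\Delta\wedge\Delta^2)$. If $\capa(A)>0$ and $A\subseteq(-R,R)^d$, then also $J(\Delta)\le C(R,A)(\Delta\wedge\Delta^2)$. These constants do not depend on $u$.
\item Under $\bbP_u[\cdot\,|\cD_N]$, the conclusion of Proposition \ref{prop:limit}(2) holds with $\varphi=\varphi_A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from \eqref{LDP} with $\Gamma=\cM$ and Lemma \ref{lem:fence}(3).

The map $m\mapsto d_{BL,R}(m,\varphi_A^2)$ is continuous at absolutely continuous measures, so \eqref{LDP} gives the first claim of (2). Since $\varphi_A\le a$, the Sobolev inequality gives
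\begin{equation}\label{BL}
d_{BL,R}(\varphi^2,\varphi_A^2)\le\|\varphi^2-\varphi_A^2\|_{L^1(B_R)}\le C(R)\big(\cE(\varphi-\varphi_A)+\cE(\varphi-\varphi_A)^{1/2}\big).
\end{equation}
With \eqref{stability}, this is the lower bound on $J$. For the upper bound, take a non-zero smooth $\zeta\ge0$ with compact support in $(-R,R)^d\setminus A$. For $t>0$ the function $\varphi_A+t\zeta$ lies in $\cF_u(A)$ and has energy $\cE(\varphi_A)+t^2\cE(\zeta)$. Because $\varphi_A\ge ah_A>0$, its square exceeds $\varphi_A^2$ by a total mass of at least $c(t+t^2)$. Choose $t$ with $c(t+t^2)=\Delta$.

By (1) and (2), for $u>0$ the conditioned laws satisfy \eqref{standing} with $m=\varphi_A^2dx$, which gives (3). For $u=0$, use the laws given by Lemma \ref{lem:walk} with $G=\cD_N$. The profile of $\widehat L$ tends to $0$ in probability, and $\widehat L$ vanishes on any fixed neighborhood of $Z_N$ with probability tending to $1$.
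\end{proof}

\begin{corollary}\label{cor:CN}
Let $\mathring A\ne\emptyset$ and $A_N=(NA)\cap\Z^d$. Then \eqref{CNbound} holds for all $u\in[0,u_*]$, $M\le\infty$ and $R,\Delta>0$, with $c_1=c(R)(\Delta\wedge\Delta^2)$. If $A$ is regular, Theorem \ref{thm:main} and Corollary \ref{cor:push} hold for these sets $A_N$.
\end{corollary}

\begin{proof}
The set $A_N$ is contained in the standard blow-up of $A$. For large $N$ it contains the standard blow-up of any given compact $A'\subseteq\mathring A$. So the lower bound in \eqref{LDP} holds as stated. By Lemma \ref{lem:fence}(4), the upper bound holds for small neighborhoods of a point, with $\cF_u(\mathring A)$ in place of $\cF_u(A)$. It extends to closed sets by the exponential tightness shown in Step 1 below. The first claim now follows from \eqref{stability} and \eqref{BL}, applied to $\mathring A$. The second follows from Lemma \ref{lem:fence}(4).
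\end{proof}

\noindent\emph{Outline of the proof of Theorem \ref{thm:main}.} Step 1 reduces the upper bound to a statement about sequences of laws as in \eqref{standing}. Step 2 controls Sobolev functions along a random polygonal line. Step 3 shows that, under disconnection, the limiting profile reaches $u_*$ on almost every such line from $A$ to the outside. Step 4 turns this into a separator. Steps 5 and 6 give the lower bound for interlacements and for the walk.

\subsection*{Step 1. Reduction to laws of bounded entropy}
By \eqref{khas} and the exponential formula for Poisson processes, for all $u\ge0$ and $R\ge1$,
\[
\bbP_u[\sL_N(B_R)>t]\le2\exp\big(-N^{d-2}(ctR^{-2}-CuR^{d-2})\big).
\]
Thus $\sL_N$ is exponentially tight. Fix a metric for $\cM$, let $O_\eps(m)$ be the ball of radius $\eps$ around $m$, and put
\[
h=-\lim_{\eps\to0}\limsup_NN^{2-d}\log\bbP_u[\sL_N\in O_\eps(m);\cD_N].
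\]
By the usual covering argument, the upper bound follows if $h\ge I(m)$ for every $m$.

Suppose $h<\infty$. Along a subsequence there are $\eps_N\to0$ such that $G_N=\{\sL_N\in O_{\eps_N}(m)\}\cap\cD_N$ has probability at least $\exp(-(h+o(1))N^{d-2})$. For $u>0$ take $v_N=u$ and $Q_N=\bbP_u[\cdot\,|G_N]$. For $u=0$ take $v_N$ and $Q_N$ from Lemma \ref{lem:walk} with $G=G_N$. Adding $\widehat L$ preserves $\cD_N$ and does not change the limiting profile. In both cases
\begin{equation}\label{hyp}
\text{\eqref{standing} holds and }Q_N[\cD_N]=1 .
\end{equation}
By Proposition \ref{prop:limit}, $m=\varphi^2dx$ with $\varphi\in\cH_u$ and $\frac1d\cE(\varphi)\le h$. It remains to show that \eqref{hyp} implies $\varphi\in\cF_u(A)$.

\subsection*{Step 2. Random polygonal lines}
Let $n,R\ge1$ be integers. Let $\mu$ be a finite measure on $B_R$ of finite energy, that is, $\iint|x-y|^{2-d}\mu(dx)\mu(dy)<\infty$. Let $(x_0,\dots,x_n)$ have a law $\Pi$ with bounded density with respect to $\mu\otimes(\Leb|_{B_R})^{\otimes n}$. Define $\gamma:[0,\infty)\to\R^d$ by $\gamma(j)=x_j$, by affine interpolation on $[0,n]$, and by $\gamma(t)=(t-n+1)x_n$ for $t\ge n$. Then $|\gamma'|_\infty\le2R$, and for $t>0$ the point $\gamma(t)$ has a density
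\begin{equation}\label{density}
\rho_t(y)\le Ct^{-d}\mu(y+B_{2Rt}).
\end{equation}
For $t\le1$, this is seen by integrating over $x_1$ with $x_0$ fixed. For $t\ge1$, the density is at most $Ct^{-d}$, and $y+B_{2Rt}\supseteq B_R$ on its support. Consequently
\begin{equation}\label{riesz}
\int_0^\infty\rho_t(y)\,dt\le C\int|x-y|^{1-d}\mu(dx).
\end{equation}
The right-hand side is in $L^2(\R^d)$, since by the Riesz composition formula its squared norm is a multiple of the energy of $\mu$.

\begin{lemma}\label{lem:trace}
For each $\eps>0$ there is $C_\eps$ such that, for all locally Lipschitz $f$,
\begin{equation}\label{trace}
E_\Pi\Big[\sup_{t\ge0}|f(\gamma(t))|\Big]\le\eps\|\nabla f\|_2+C_\eps\|f\|_{L^2(B_{C_\eps})}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S=[\sigma,1/\sigma]$ with $\sigma$ small. The supremum is at most $\sup_S|f\circ\gamma|+C\int_{S^c}|\nabla f|(\gamma(t))\,dt$. The expectation of the integral is at most $\|\nabla f\|_2\|\int_{S^c}\rho_t\,dt\|_2$, and the last factor tends to $0$ with $\sigma$ by \eqref{riesz} and dominated convergence. For each $\tau>0$,
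\[
\sup_S|f\circ\gamma|^2\le\tau\int_S|(f\circ\gamma)'|^2dt+C(\tau,\sigma)\int_S|f\circ\gamma|^2dt .
\]
For $t\in S$ the densities $\rho_t$ are uniformly bounded and supported in a fixed box. Take expectations, and choose first $\sigma$ and then $\tau$.
\end{proof}

Choose $\varphi_j\in\sqrt u+C_c^\infty$ with $\sum_j\|\nabla(\varphi_j-\varphi)\|_2<\infty$, and from now on use the Borel representative $\varphi=\limsup_j\varphi_j$. Let $\Pi$ be any law as above. By \eqref{trace}, \eqref{riesz} and the Sobolev inequality, $\Pi$-almost surely $\varphi_j\circ\gamma$ converges uniformly and $|\nabla\varphi_j-\nabla\varphi|\circ\gamma\to0$ in $L^1(0,\infty)$. Hence, $\Pi$-almost surely,
\begin{equation}\label{ACL}
\begin{gathered}
\varphi\circ\gamma\text{ is continuous and tends to $\sqrt u$ at infinity, and its increments}\\
\text{are bounded by the corresponding line integrals of }|\nabla\varphi| .
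\end{gathered}
\end{equation}
By Fatou's lemma, \eqref{trace} extends to $f=|\sqrt{v_N}+f_N|-\varphi$. Take $\gamma$ independent of the fields. Then \eqref{fN} and Proposition \ref{prop:limit}(1) give
\begin{equation}\label{uniform}
\sup_{t\ge0}\big||\sqrt{v_N}+f_N(\gamma(t))|-\varphi(\gamma(t))\big|\to0\quad\text{in probability.}
\end{equation}

\subsection*{Step 3. Almost every line meets the critical level}
Call a segment $[x,y]$, or a half-line $\{tx:t\ge1\}$, \emph{open} if the supremum of $\varphi$ over its points of rational parameter is less than $a$. This is a Borel condition, symmetric in $x$ and $y$. If $M<\infty$, let $E_0=\R^d\setminus B_M$. If $M=\infty$, let $E_0$ be the set of $x\neq0$ whose half-line is open.

\begin{prop}\label{prop:lines}
Assume \eqref{hyp}. Let $n\ge1$, and let $\mu$ be a measure of finite energy on $A$. The set of $(x_0,\dots,x_n)$ for which all $[x_{j-1},x_j]$ are open and $x_n\in E_0$ is $\mu\otimes\Leb^{\otimes n}$-null.
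\end{prop}

\begin{proof}
Suppose not. Put $T=n$ if $M<\infty$ and $T=\infty$ otherwise. We can find $R$, numbers $\beta'<\beta<u_*$, and a law $\Pi$ as in Step 2, such that almost surely $\sup_{t\le T}\varphi(\gamma(t))^2\le\beta'$, and $|x_n|_\infty\ge M+1/R$ if $M<\infty$.

For $\mu$-a.e.\ $x$, the integral $\int_{x+B_t}|x-y|^{2-d}\mu(dy)$ tends to $0$ with $t$. By Egorov's theorem we may restrict $\mu$ to a set of almost full measure on which this convergence is uniform, and condition $\Pi$ accordingly. Then
\begin{equation}\label{kato}
\omega(t):=t^{2-d}\sup_y\mu(y+B_t)\quad\text{is bounded and tends to $0$ as }t\to0 .
\end{equation}

Let $y_N(x_0)$ be a point of $A_N$ nearest to $Nx_0$. For integers $0\le k\le2RNT$ put
\[
t_k=\frac k{2RN},\qquad z_k=y_N(x_0)+\lfloor N(\gamma(t_k)-x_0)\rfloor,\qquad r_k=r+\lfloor k^{1/(2d+2)}\rfloor ,
\]
where $r\ge r_0$ is a large integer. Then $z_0\in A_N$, $|z_{k+1}-z_k|_\infty\le1$ and $r_{k+1}-r_k\in\{0,1\}$. By \eqref{blowup}, $|z_k-N\gamma(t_k)|\le C$. Let $p_k=\max_z\Pi[z_k=z]$. By \eqref{density},
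\[
p_0\le CN^{2-d}\omega(C/N),\qquad p_k\le CN^{2-d}k^{-2}\omega(k/N)\quad\text{for }k\ge1 .
\]
Since $r_k^{d+1}\le C(r)(k+1)^{1/2}$ and $H_N\le CN^{d-2}$, dominated convergence and \eqref{kato} give, for fixed $r$,
\begin{equation}\label{small}
H_N\sum_kr_k^{d+1}p_k\to0 .
\end{equation}

The value $f_N(\gamma(t_k))$ is a convex combination of values of $F$ in $B(z_k,C)$. So \eqref{osc} and \eqref{small} give $\sum_kE[(F_{z_k}-f_N(\gamma(t_k)))^2]\to0$. With \eqref{uniform} it follows that, with probability tending to $1$, we have $(\sqrt{v_N}+F_{z_k})^2\le\beta$ for all $k$.

Now apply \eqref{box2} at $z_0$ and \eqref{box1} at every $z_k$. With probability at least
\begin{equation}\label{positive}
\theta-C\sum_{k\ge0}e^{-r_k^c}-o(1),
\end{equation}
the property $\mathsf C_{z_0,r}(\cV')$ holds, and $\mathsf E_{z_k,r_k}(\cV')$ and $\mathsf U_{z_k,r_k}(\cV',\cV)$ hold for all $k$. Fix $r$ so large that \eqref{positive} is positive for large $N$.

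On this event, let $\mathcal K_0$ be the component of $z_0$ in $\cV'\cap B(z_0,r)$. For $k\ge1$, let $\mathcal K_k$ be a connected subset of $\cV'\cap B(z_k,r_k)$ of diameter at least $r_k/5$. Both $\mathcal K_k$ and $\mathcal K_{k+1}$ lie in $B(z_k,r_k+2)$ and have diameter at least $(r_k+2)/10$, so they are joined in $\cV$. Thus $z_0\in A_N$ is connected in $\cV$ to every box $B(z_k,r_k)$. If $M<\infty$, the last box lies outside $B(0,MN)$ for large $N$. If $M=\infty$, the boxes tend to infinity. Either way $\cD_N$ fails, contradicting \eqref{hyp}.
\end{proof}

\subsection*{Step 4. Construction of a separator}
Let $w=(a-\varphi)^+$. If $M=\infty$ and $u\ge u_*$, then $-w$ is a separator, so we exclude this case. Define Borel sets
\[
E_{n+1}=\big\{x:\Leb\{y\in E_n:[x,y]\text{ is open}\}>0\big\},\qquad E=\bigcup_{n\ge0}E_n,
\]
and put $\psi=w1_E$ and $s=2\psi-w$. Clearly $|s|=w$.

Let $X$ be the complement of $\bigcup_{n\ge1}E_n$, so that $E^c\subseteq X$. If $x\in X$, then for a.e.\ $y\in E$ the segment $[x,y]$ is not open. When \eqref{ACL} holds on such a segment, $w$ vanishes somewhere on it. Therefore, if $\mu$ is Lebesgue measure or a compactly supported measure of finite energy,
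\begin{equation}\label{psi}
\psi(y)\le\int_{[x,y]}|\nabla\varphi|\qquad\text{for $\mu\otimes\Leb$-a.e.\ }(x,y)\in X\times\R^d .
\end{equation}
Using \eqref{psi} when exactly one endpoint is in $E$, and \eqref{ACL} when both are, we get $|\psi(x)-\psi(y)|\le\int_{[x,y]}|\nabla\varphi|$ for a.e.\ $(x,y)$. Hence $\|\psi(\cdot+y)-\psi\|_2\le|y|\,\|\nabla\varphi\|_2$ for a.e.\ $y$, and so $\nabla\psi\in L^2$. In particular $s\in H^1_{\rm loc}$.

If $M<\infty$, then $s^-=w1_{E^c}$ vanishes outside $B_M$, and so belongs to $D^1$. Suppose $M=\infty$ and $u<u_*$. By \eqref{ACL}, for a.e.\ $x$ we have $tx\in E_0$ for all large $t$. The averages of $s^-$ over $B_t$ therefore tend to $0$. A function with gradient in $L^2$ differs from an element of $D^1$ by a constant, so again $s^-\in D^1$.

Finally, let $\mu$ be a measure of finite energy on $A$. By Proposition \ref{prop:lines} and Fubini's theorem, $\mu$ is carried by $X$. Averaging \eqref{psi} over $y$ gives, for $\mu$-a.e.\ $x$,
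\[
t^{-d}\int_{x+B_t}\psi\,dy\le C\int_{x+B_t}|\nabla\varphi(y)|\,|x-y|^{1-d}\,dy .
\]
The integral on the right, taken over all of $\R^d$, is $\mu$-integrable in $x$, because the right-hand side of \eqref{riesz} is in $L^2$. So the averages of $\psi$ tend to $0$ as $t\to0$, for $\mu$-a.e.\ $x$. Quasi-every point is a Lebesgue point of a quasi-continuous Sobolev function \cite[Section 6.2]{AH}, and a Borel set that is null for all measures of finite energy has zero capacity. Hence the quasi-continuous version of $\psi$ vanishes q.e.\ on $A$.

Thus $s$ satisfies \eqref{sep}, and $\varphi\in\cF_u(A)$ by Lemma \ref{lem:fence}(1). This proves the upper bound.

\subsection*{Step 5. The lower bound for interlacements}
By Lemma \ref{lem:fence}(1), it suffices to consider a neighborhood $O$ of $\varphi^2dx$, where $\varphi$ is a strict fence. Decreasing $M$ makes $\cD_N$ smaller, so we may assume $M=M'<\infty$. Let $\Sigma$ be the compact set in the definition of a strict fence.

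Let $u>0$ and tilt with $f(x)=\varphi(x/N)/\sqrt u$. The skeleton $(Y_k)$ of the tilted chain is a walk among conductances that are bounded above and below uniformly in $N$. Therefore (see \cite[Chapter 4]{Bar})
\begin{equation}\label{heat}
\sup_{x,y}\widetilde P_x[Y_k=y]\le Ck^{-d/2}.
\end{equation}
In particular the expected time spent in $B(0,RN)$ is at most $C(R)N^2$, from any starting point. By the Markov property and the variance formula for Poisson processes, $\langle L_{\cdot,u},\eta\rangle$ has variance at most $C(R)N^{d+2}\|\eta\|_\infty^2$ under $\widetilde\bbP$ when $\eta$ is supported in $B(0,RN)$. Also $\|V\|_\infty\le CN^{-2}$, and $\langle L_{\cdot,u},V\rangle$ has mean $u\cE_{\Z^d}(f)$. So, in $\widetilde\bbP$-probability,
\[
\sL_N\to\varphi^2dx,\qquad N^{2-d}\langle L_{\cdot,u},V\rangle\to\tfrac1d\cE(\varphi).
\]
Consequently, for any events $G_N$ with $\liminf_N\widetilde\bbP[G_N]>0$,
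\begin{equation}\label{change}
\liminf_NN^{2-d}\log\bbP[\sL_N\in O;G_N]\ge-\tfrac1d\cE(\varphi).
\end{equation}

We claim that $\widetilde\bbP[\cD_N]\to1$. Choose $v'>v>u_*$ such that $\varphi^2\ge v'$ on a bounded neighborhood $\Sigma'$ of $\Sigma$. Put $r=\lfloor N^{1/(10d)}\rfloor$ and $T=\lfloor N^{1/2}\rfloor$. By \eqref{blowup}, for large $N$ any path that violates $\cD_N$ visits a site $z\in N\Sigma'$, and $\mathsf C_{z,r}(\cV^u)$ then holds. Fix such a $z$ and let $K=B(z,r)$.

The transition probabilities of the tilted skeleton are at least $(1-C/N)/(2d)$. So every path of $T$ steps has at least $1-o(1)$ times its probability for simple random walk. By \eqref{heat}, each of the two walks visits $K$ after step $T$ with probability at most $Cr^dT^{-1/2}=o(1/r)$. Since $e_K\ge c/r$ on its support, \eqref{tilted} gives $u\widetilde e_K\ge(1-o(1))v'e_K$. For large $N$, the first $T$ steps of the tilted trajectories therefore dominate, as a Poisson process, those of ordinary interlacements at level $v$.

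Split the latter trajectories according to whether they visit $K$ after step $T$. The two families are independent. The mean number of those that do is at most $Cr^{2d}T^{-1/2}\le1$, so there are none with probability at least $e^{-1}$. It follows that
\[
\widetilde\bbP[\mathsf C_{z,r}(\cV^u)]\le e\,\bbP[\mathsf C_{z,r}(\cV^v)]\le Ce^{-r^c},
\]
by \eqref{sub}. A union bound over $z$ proves the claim. Now \eqref{change} with $G_N=\cD_N$ gives the lower bound for $u>0$.

\subsection*{Step 6. The lower bound for the walk}
Let $u=0$, let $\varphi\in C_c^\infty$ be a strict fence, and let $M=M'$. Take $\eta_1,\dots,\eta_k\in C_c(\R^d)$ and $\eps>0$ such that $O$ contains all $m$ with $\max_i|\langle m-\varphi^2,\eta_i\rangle|<2\eps$. Let $O'$ be the same set with $\eps$ in place of $2\eps$. Choose an integer $R>M$ such that $B_R$ contains the supports of $\varphi$ and of the $\eta_i$. Put $D=B(0,3RN)$ and $U=B(0,KRN/3)$, with $K\ge K_0(1/2)$ fixed and large. From the outer boundary of $U$, simple random walk then returns to $D$ with a probability in $[c,1/2]$.

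For small $v>0$, the function $\sqrt v+\varphi$ is a strict fence at level $v$ with energy $\cE(\varphi)$, and its square lies in $O'$. Let $\mathcal N$ be the number of excursions from $D$ to $U^c$ with label at most $v$. For the corresponding tilt, $\widetilde e_D=e_D$ and the tilted chain is simple random walk outside $D$. So $\mathcal N$ has mean at most $2v\,\capa_{\Z^d}(D)$ under $\widetilde\bbP$. With $j_N=4v\,\capa_{\Z^d}(D)$, Markov's inequality and \eqref{change} give, for interlacements at level $v$,
\[
\liminf_NN^{2-d}\log\bbP[\sL_N\in O';\cD_N;\mathcal N\le j_N]\ge-\tfrac1d\cE(\varphi).
\]

Let $\lambda$ be the law of an excursion started from $\overline e_D$. Let $\Gamma_j$ be the set of $j$-tuples of excursions whose joint occupation time satisfies $\sL_N\in O'$ and $\cD_N$. By \eqref{entrance}, the last probability is at most $\sum_{j\le j_N}2^j\lambda^{\otimes j}(\Gamma_j)$.

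On the other hand, condition the walk on its path up to the exit from $U$. By \eqref{entrance}, it makes exactly $j$ further excursions, forming an element of $\Gamma_j$, with probability at least $\frac12(c/2)^j\lambda^{\otimes j}(\Gamma_j)$. The initial piece can only help disconnection. It lasts at most $N^{5/2}=o(N^d)$ with probability tending to $1$, and in that case the total profile is in $O$. Thus for large $N$,
\[
\bbP_0[\sL_N\in O;\cD_N]\ge\tfrac14(c/4)^{j_N}\,\bbP[\sL_N\in O';\cD_N;\mathcal N\le j_N].
\]
Since $j_N\le Cv(RN)^{d-2}$, letting $N\to\infty$ and then $v\to0$ completes the proof of Theorem \ref{thm:main}.\qed

\begin{remark}
(1) For the sets $(NA)\cap\Z^d$, regularity cannot be dropped from the second part of Corollary \ref{cor:CN}. Take $A=[0,1]^d\cup(\{3/2\}\times[0,1]^{d-1})$ and $M>2$. These sets form a blow-up of $A$ along even $N$, and a blow-up of $[0,1]^d$ along odd $N$. The two capacities differ. So for $u<u_*$, by Corollary \ref{cor:push}, neither the disconnection rate nor the conditioned profile converges.

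(2) Corollary \ref{cor:push}(3) concerns a random site. We do not prove the same convergence around a prescribed site $\lfloor Ny\rfloor$.
\end{remark}

\appendix
\section{Fences and separators}

We prove Lemma \ref{lem:fence}, beginning with a compactness remark.

Suppose that $\varphi_j\to\varphi$ in $L^2_{\rm loc}$ with bounded energy, and that $s_j$ is a separator for $\varphi_j$. Then $|s_j|\le a$ and $|\nabla s_j|\le|\nabla\varphi_j|$. A subsequence converges a.e.\ and weakly in $H^1_{\rm loc}$ to some $s$, with $s_j^-$ bounded in $D^1$. By Mazur's lemma, the constraint $s_j\le0$ q.e.\ on a given set passes to the limit. So $s$ is a separator for $\varphi$.

\emph{Proof of (1).} Let $\varphi$ be a fence, and let $G$ be the union of the components of $\{\varphi<a\}$ that meet $A$. Then $G\subseteq B_{M'}$. For $\eps>0$, the function $(w-\eps)^+1_G$ agrees locally with $(w-\eps)^+$ or with $0$. Letting $\eps\to0$ gives $w1_G\in H^1(\R^d)$, and $w-2w1_G$ is a separator. By the remark above, every element of $\cF_u(A)$ has a separator.

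Conversely, let $s$ be a separator for $\varphi$ and $A$. Then $s^+=w-s^-$ lies in $(a-\sqrt u)^++D^1$ and vanishes q.e.\ on $A$. An $H^1$ function that vanishes q.e.\ on $A$ belongs to $H_0^1(\R^d\setminus A)$, see \cite[Section 9.1]{AH}. Using a cutoff around $A$, we thus find continuous $\psi_j\ge0$ that vanish on $A$, with $\psi_j-s^+\to0$ in $D^1$. We also find continuous $\chi_j\ge0$, compactly supported in $(-M,M)^d$, with $\chi_j\to s^-$ in $D^1$. Finally take continuous $b_j\ge0$ with $b_j-(\varphi-a)^+\to0$ in $D^1$, and put
\[
\varphi_j=(a+b_j-|\psi_j-\chi_j|)^+ .
\]
Taking absolute values and positive parts is continuous for the Dirichlet norm, and $\varphi=a+(\varphi-a)^+-|s|$. Hence $\varphi_j\to\varphi$ in $\cH_u$. The function $\psi_j-\chi_j$ is non-positive on $A$ and non-negative on $\partial B_{M'}$ for a suitable finite $M'\le M$. It vanishes somewhere on each path between these sets, and $\varphi_j\ge a$ there. So $\varphi_j$ is a fence.

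To approximate a fence $\varphi$ by strict ones, let $\Sigma=\{\varphi\ge a\}\cap B_{M'}$. Take $\zeta\in C_c^\infty$ with values in $[0,1]$ and equal to $1$ on $B_1$. Replace $\varphi$ by $\sqrt u+\zeta(\cdot/R)(\varphi-\sqrt u)$ with $R$ large. Then add a small positive multiple of a cutoff that equals $1$ on the support of $\zeta(\cdot/R)$, and mollify.

\emph{Proof of (2).} By (1), Rellich's theorem and the remark above, $\{\varphi\in\cF_u(A):\cE(\varphi)\le t\}$ is compact in $L^2_{\rm loc}$. The map $\varphi\mapsto\varphi^2dx$ is continuous from $L^2_{\rm loc}$ to $\cM$.

\emph{Proof of (3).} For $\varphi_B$, the function $s=w$ is a separator. Given $\varphi\in\cF_u(B)$ with separator $s$, put $\widehat\varphi=a-s^+$. We have $\widehat\varphi=\varphi$ on $\{s>0\}$ and $\widehat\varphi=a$ on $\{s\le0\}$, so $\nabla\widehat\varphi\cdot\nabla(\varphi-\widehat\varphi)=0$ a.e. Moreover $\widehat\varphi-\varphi_B\in D^1$ vanishes q.e.\ on $B$, and is therefore orthogonal to $h_B$. Hence
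\[
\cE(\varphi)=\cE(\varphi_B)+\cE(\widehat\varphi-\varphi_B)+\cE(\varphi-\widehat\varphi)\ge\cE(\varphi_B)+\tfrac12\cE(\varphi-\varphi_B).
\]

\emph{Proof of (4).} For the first claim, apply the remark above to separators for a sequence of compact sets exhausting $\mathring A$.

Now let $A$ be regular, so that $h_A=h_{\mathring A}$ in $D^1$, and put $k=1-h_A$. Let $s$ be a separator for $\varphi$ and $\mathring A$, and let $\psi=s^+$. For $\zeta\in C_c^\infty$ and $\eps>0$, the function $\psi^2\zeta^2/(k+\eps)$ vanishes on $\mathring A$, so it is $\cE$-orthogonal to $h_A$. Expanding this relation and applying the Cauchy--Schwarz inequality gives
\[
\int\psi^2\zeta^2\frac{|\nabla k|^2}{(k+\eps)^2}\,dx\le4\int|\nabla(\psi\zeta)|^2dx .
\]
The functions $\psi k/(k+\eps)$ are therefore bounded in $H^1_{\rm loc}$, and they vanish q.e.\ on $A$. Their limit $\psi'=\psi1_{\{k>0\}}$ is in $H^1_{\rm loc}$ and vanishes q.e.\ on $A$. Since $k>0$ outside a compact subset of $(-M,M)^d$, the function $2\psi'-w$ is a separator for $\varphi$ and $A$. The inclusion $\cF_u(A)\subseteq\cF_u(\mathring A)$ is immediate from (1).\qed

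\end{document}
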